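\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Minimal horospheres]{Compact asymptotically harmonic manifolds with minimal horospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact manifold without conjugate points whose horospheres are minimal is expected to be flat. We prove this in every odd dimension, provided the shape operator of the horospheres depends smoothly on the normal vector. Under the same smoothness assumption we prove it in all dimensions if the Jacobi fields tangent to the horospheres are bounded along a single closed geodesic. No assumption is made on the curvature or the fundamental group. The main step is an index-theoretic computation which shows that, in odd dimensions, the spectral measure of the universal cover has polynomial density.
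\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $n\geq 2$ without conjugate points, and let $X$ be its universal cover. Each $v\in SX$ has a Busemann function
\begin{align*}
b_v(x)=\lim_{t\to\infty} d(x,\gamma_v(t))-t.
\end{align*}
One calls $M$ \emph{asymptotically harmonic} if all of these functions are $C^2$ and $\Delta b_v\equiv h$ for one constant $h$. Zimmer~\cite{Z12} conjectured that $M$ is then flat or locally symmetric of rank one. He proved this under each of several additional assumptions, and showed that $h$ is the volume growth entropy of $X$.

This paper concerns the case $h=0$, in which we say that $M$ has \emph{minimal horospheres}. The conjecture then predicts that $M$ is flat. The usual strategy, which is to show that the geodesic flow is Anosov, does not apply here. The difficulty is to exclude a fundamental group of intermediate growth.

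For $v\in S_pX$ let $B(v)=\nabla^2b_v(p)$, the shape operator at $p$ of the horosphere normal to $v$. It descends to $SM$.

\begin{theorem}\label{thm:main}
Suppose $M$ is a compact asymptotically harmonic manifold with minimal horospheres and the map $v\mapsto B(v)$ is $C^\infty$ on $SM$. If either of the following holds
\begin{enumerate}
\item the dimension of $M$ is odd,
\item there is a closed geodesic $c$ along which every normal Jacobi field satisfying $J'=-B(c')J$ is bounded,
\end{enumerate}
then $M$ is flat.
\end{theorem}

Since $h$ is the volume growth entropy, part (1) has the following consequence.

\begin{corollary}
Suppose $M$ is a compact asymptotically harmonic manifold of odd dimension and $B$ is smooth. Then $M$ is flat or $\pi_1(M)$ has exponential growth.
\end{corollary}

The smoothness of $B$ is the smoothness of the horospherical foliation. In negative curvature the classification has two steps. Foulon and Labourie~\cite{FL92} prove that this foliation is smooth, and then the theorems of Benoist, Foulon and Labourie~\cite{BFL92} and Besson, Courtois and Gallot~\cite{BCG95} identify the manifold. Theorem~\ref{thm:main} is a zero entropy counterpart of the second step.

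\begin{remark}
Theorem~\ref{thm:main} falls short of the full conjecture for $h=0$. We do not prove that $B$ is always smooth, and in even dimensions we need condition (2). These two restrictions are related. If $M$ has minimal horospheres then so does $M\times S^1$, so part (1) without the smoothness assumption would settle all dimensions. However, smoothness of $B$ need not pass to the product at vectors tangent to the circle.
\end{remark}

\subsection{Some History:}
Harmonic manifolds without conjugate points are asymptotically harmonic. For them, minimal horospheres imply flatness by the work of Ranjan and Shah~\cite{RS02} and Nikolayevsky~\cite{N05}. This depends on the volume density being radial, which is not known in our setting. Wan~\cite{W26} recently completed the classification of compact harmonic manifolds, and showed along the way that for them $B$ is analytic on a nonempty open set.

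For asymptotically harmonic manifolds with $h=0$, flatness is known when there are no focal points~\cite{Z12} and in dimension three~\cite{S11,KPS23}. The preprint~\cite{S17} announces it in general. Its argument uses the assertion that on such a manifold every subharmonic function which is bounded above is constant. That assertion fails on $\RR^3$, and we do not rely on~\cite{S17}.

Our proof of part (1) borrows two ideas. The first is that the horospherical Radon transform turns the wave equation into a translation, as in the work of Lax and Phillips~\cite{LP79} on hyperbolic space. The second is that an index theorem can force spectral multiplicities to be polynomial, as happens for Zoll manifolds~\cite{CdV79}. Our geodesic flow is not periodic, and in place of an index theorem on the space of orbits we use the trace density of Feigin, Felder and Shoikhet~\cite{FFS05}. The proof of part (2) is independent and more elementary.

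\section{Preliminaries}

From now on $M=X/\Gamma$ is compact with minimal horospheres. We write $d=n-1$, fix $o\in X$, and put $S=S_oX$.

\subsection{Busemann functions:}
Each $b_v$ is harmonic, hence smooth. It has $|\nabla b_v|=1$, and $\nabla b_v=-v$ at the footpoint of $v$~\cite{E77}. So the integral curves of $-\nabla b_v$ are geodesics, and the flow of $-\nabla b_v$ preserves volume.

\begin{lemma}\label{lem:basic}
If $v\in SX$, $x\in X$ and $u=-\nabla b_v(x)$, then $b_u=b_v-b_v(x)$.
\end{lemma}

\begin{proof}
We have $b_v(\gamma_u(t))=b_v(x)-t$. Since $b_v$ is $1$-Lipschitz, $b_v(y)-b_v(x)\leq d(y,\gamma_u(t))-t$. Thus $b_u-b_v+b_v(x)$ is a nonnegative harmonic function which vanishes at $x$.
\end{proof}

Along every geodesic, $-B$ solves the Riccati equation $U'+U^2+R=0$, see~\cite[Section 2]{Z12}. Since $\tr B=0$, taking traces gives $\operatorname{Ric}(v,v)=-\tr B(v)^2$. If the total scalar curvature vanishes, then $B\equiv0$ and so $R\equiv 0$. We record this case of the argument of Hopf and Green.

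\begin{lemma}\label{lem:hopf}
If $\int_M\operatorname{Scal}=0$ then $M$ is flat.
\end{lemma}

\subsection{Analyticity of the metric:}

\begin{lemma}\label{lem:analytic}
$X$ has a real analytic structure in which the metric is analytic.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be an orthonormal basis of $T_pX$. The functions $x_i=b_{e_i}$ are harmonic coordinates near $p$, and in them $\Delta=\sum g^{kl}\partial_k\partial_l$ and $g^{ii}=1$. For $i<j$ let $u_{ij}$ be the Busemann function of $(e_i+e_j)/\sqrt2$. The equations
\begin{align*}
\sum_{k,l} g^{kl}\,\partial_ku_{ij}\,\partial_lu_{ij}=1 \qquad (i<j)
\end{align*}
are a square linear system for the off-diagonal entries $g^{kl}$. Its matrix at $p$ is the identity, because $du_{ij}=(dx_i+dx_j)/\sqrt2$ there. Hence near $p$ we have $g^{kl}=\mathcal R^{kl}(Du)$, where the $\mathcal R^{kl}$ are rational functions which are regular at $Du(p)$.

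So $u=(u_{ij})$ solves the analytic elliptic system $\sum\mathcal R^{kl}(Du)\partial_k\partial_lu_{ij}=0$. By~\cite{M58}, $u$ is analytic, and so is the metric. Two such charts are analytically compatible, since harmonic functions of an analytic metric are analytic.
\end{proof}

\subsection{The space of horospheres:}
For the rest of the paper we assume that $B$ is smooth. Define
\begin{align*}
\Phi_x:S\to S_xX,\qquad \Phi_x(\xi)=-\nabla b_\xi(x).
\end{align*}
By Lemma~\ref{lem:basic}, along any path $x(s)$ the vector $u=\Phi_{x(s)}(\xi)$ solves $\nabla_su=-B(u)x'(s)$. This is a smooth ordinary differential equation on the compact manifold $SM$. Solving it along geodesics gives three facts.
\begin{itemize}
\item The map $(x,\xi)\mapsto\Phi_x(\xi)$ is a diffeomorphism $X\times S\to SX$.
\item The function $(x,\xi)\mapsto b_\xi(x)$ is smooth.
\item There is a constant $C$ such that for all $x,y\in X$
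\begin{align}\label{eq:harnack}
\|D(\Phi_y\circ\Phi_x^{-1})\|\leq e^{Cd(x,y)}.
\end{align}
\end{itemize}

By Lemma~\ref{lem:basic} again, $\Gamma$ acts smoothly on $S$ in such a way that
\begin{align}\label{eq:cocycle}
b_{\gamma\xi}(\gamma x)=b_\xi(x)+b_{\gamma\xi}(\gamma o).
\end{align}
Let $Y=S\times\RR$, and regard $(\xi,t)\in Y$ as the horosphere $\{b_\xi=t\}$. Then $\Gamma$ acts on $Y$ by $\gamma(\xi,t)=(\gamma\xi,\,t+b_{\gamma\xi}(\gamma o))$.

We call a chart of $Y$ \emph{admissible} if it has the form $(\xi,t)\mapsto(g(\xi),t+c(\xi))$, where $g$ is a chart of $S$ and $c$ is smooth. The group $\Gamma$ permutes the admissible charts. In each of them $\partial_t$ is the last coordinate vector field.

\section{Proof of Theorem~\ref{thm:main} in odd dimensions}

\subsection{Outline of Proof:}
Let $\mathcal F\subset X$ be a relatively compact fundamental domain. For an even Schwartz function $f$, let $k_f$ be the kernel of $f(\sqrt{-\Delta})$ on $X$. The formula
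\begin{align*}
\int f\,d\nu=\int_{\mathcal F}k_f(x,x)\,dx
\end{align*}
defines an even tempered measure $\nu$ on $\RR$. We will prove the following.

\begin{theorem}\label{thm:poly}
If $n$ is odd, then $\nu$ has polynomial density.
\end{theorem}

In Subsections~\ref{sub:radon} and~\ref{sub:trace} we show, in every dimension, that the high frequency expansion of $\nu$ terminates. In Subsection~\ref{sub:wave} we use analyticity and the parity of $n$ to pass from this to an exact formula. First we deduce part (1).

\begin{proof}[Proof of Theorem~\ref{thm:main}(1), assuming Theorem~\ref{thm:poly}]
Let $p_t$ be the heat kernel of $X$ and put
\begin{align*}
K(t)=(4\pi t)^{n/2}\int_{\mathcal F}p_t(x,x)\,dx=(4\pi t)^{n/2}\int e^{-t\lambda^2}\,d\nu(\lambda).
\end{align*}
By Theorem~\ref{thm:poly}, $K$ is a Laurent polynomial in $t$. As $t\to0$,
\begin{align*}
K(t)=\vol(M)+\frac t6\int_M\operatorname{Scal}+O(t^2).
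\end{align*}
All geodesics of $X$ minimize, so by Croke~\cite{C80} every smooth compact domain $\Omega\subset X$ satisfies $\operatorname{area}(\partial\Omega)^n\geq c_n\vol(\Omega)^{n-1}$. This implies $p_t(x,x)\leq C_nt^{-n/2}$ for all $t>0$, see~\cite{G09}. So $K$ is bounded on $(0,\infty)$, and is therefore constant. Now apply Lemma~\ref{lem:hopf}.
\end{proof}

\subsection{The Radon transform:}\label{sub:radon}
For $u\in C_c^\infty(X)$ define
\begin{align*}
\mathsf Ru(\xi,t)=\int_{\{b_\xi=t\}}u
=\frac1{2\pi\hbar}\int_X\int_\RR e^{i\lambda(t-b_\xi(x))/\hbar}u(x)\,d\lambda\,dx .
\end{align*}
Here $\hbar>0$ is a small parameter. The operator $\mathsf R$ commutes with $\Gamma$. Since $\Delta(\varphi\circ b_\xi)=\varphi''\circ b_\xi$ for every smooth $\varphi$, we have $\mathsf R\Delta=\partial_t^2\mathsf R$. By d'Alembert's formula,
\begin{align}\label{eq:translate}
\mathsf R\big(\cos(s\sqrt{-\Delta})u\big)(\xi,t)=\tfrac12\big(\mathsf Ru(\xi,t+s)+\mathsf Ru(\xi,t-s)\big).
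\end{align}

We use the standard semiclassical calculus~\cite{Zw12}. Pseudodifferential operators have symbols $\sum_{j\geq0}\hbar^ja_j$ and are considered modulo $O(\hbar^\infty)$. Write $(\eta,\tau)$ for the variables dual to $(\xi,t)$. The part of the canonical relation of $\mathsf R$ on which $\tau>0$ is
\begin{align*}
\kappa:\big(x,\lambda\,d_xb_\xi\big)\longmapsto\big(\xi,\,b_\xi(x);\,-\lambda\,d_\xi b_\xi(x),\,\lambda\big),\qquad\lambda>0.
\end{align*}
The parameters $(x,\xi,\lambda)$ are global coordinates on $T^*X\setminus0$. So $\kappa$ is a smooth symplectic map $T^*X\setminus0\to T^*Y$, and in particular a local diffeomorphism. Near each point of its graph, $\mathsf R$ is an elliptic Fourier integral operator.

By Egorov's theorem, for a pseudodifferential operator $P$ on $X$ and $\rho\in T^*X\setminus 0$, there is a unique germ $P'$ of a pseudodifferential operator at $\kappa(\rho)$ such that $\mathsf RP=P'\mathsf R$ microlocally near $(\kappa(\rho),\rho)$. By uniqueness, $P\mapsto P'$ is $\Gamma$-equivariant. If $P$ is microsupported in a small neighborhood of $\rho$, and $a$ is the Weyl symbol of $P'$ in a chart, then
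\begin{align}\label{eq:localtrace}
\Tr P=\Tr P'=(2\pi\hbar)^{-n}\int a \qquad\text{modulo } O(\hbar^\infty).
\end{align}

Fix an even $f\in C_c^\infty(\RR\setminus\{0\})$. Fix also an even cutoff $\chi$ which equals $1$ near $0$ and is supported in a small interval. Let
\begin{align*}
F=\frac1{2\pi\hbar}\int\chi(s)\hat f(s/\hbar)\cos(s\sqrt{-\Delta})\,ds .
\end{align*}
By finite propagation speed, the kernel of $F$ is supported near the diagonal and descends to $M$. On $M$, $F$ agrees with $f(\hbar\sqrt{-\Delta})$ up to $O(\hbar^\infty)$. Thus it is a pseudodifferential operator with compact microsupport in $N=T^*M\setminus0$. By~\eqref{eq:translate}, $F'=f(-i\hbar\partial_t)$. So \emph{in every admissible chart the full Weyl symbol of $F'$ is $f(\tau)$}.

\subsection{The trace expansion terminates:}\label{sub:trace}
In this subsection we prove the following.

\begin{proposition}\label{prop:trace}
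There are constants $c_0,\dots,c_{n-1}$, depending on $f$, such that the trace of $F$ on $M$ satisfies
\begin{align*}
\Tr F=\sum_{j=0}^{n-1}c_j\hbar^{j-n}+O(\hbar^\infty).
\end{align*}
\end{proposition}

Formula~\eqref{eq:localtrace} does not give this directly, because a partition of unity on $N$ contributes terms of all orders. We need a formula for the trace which does not involve one.

Let $W=\mathbb C[[y_1,\dots,y_n,z_1,\dots,z_n,\hbar]]$ be the formal Weyl algebra, with the Moyal product for which $z_j=-i\hbar\,\partial/\partial y_j$. Let $\partial_1,\dots,\partial_{2n}$ denote the partial derivatives in $y$ and $z$. On the $(2n+1)$-fold tensor power of $W$ define
\begin{align*}
\pi(a_0\otimes\cdots\otimes a_{2n})&=\sum_\sigma\sgn(\sigma)\,a_0\otimes\partial_{\sigma(1)}a_1\otimes\cdots\otimes\partial_{\sigma(2n)}a_{2n},\\
\Pi_{jk}&=\sum_{l=1}^n\Big(\partial^{(j)}_{y_l}\partial^{(k)}_{z_l}-\partial^{(j)}_{z_l}\partial^{(k)}_{y_l}\Big),\qquad 0\leq j<k\leq2n,
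\end{align*}
where a superscript indicates the factor which is differentiated.

\begin{theorem}\cite[Sections 2 and 3]{FFS05}\label{thm:ffs}
There is a power series $\mathcal S$ in the operators $\hbar\Pi_{jk}$, with numerical coefficients and nonzero constant term, with the following properties. Let $\Theta(a_0;a_1,\dots,a_{2n})$ be obtained from $\mathcal S\pi(a_0\otimes\cdots\otimes a_{2n})$ by setting $y=z=0$ in each factor, multiplying, and antisymmetrizing in $a_1,\dots,a_{2n}$. Then
\begin{enumerate}
\item $\Theta$ is a $2n$-cocycle of the Lie algebra $W$ with values in the dual of $W$,
\item $\Theta$ is invariant under linear symplectic changes of $(y,z)$,
\item $\Theta$ vanishes if one of $a_1,\dots,a_{2n}$ is a scalar or a homogeneous quadratic polynomial.
\end{enumerate}
\end{theorem}

The series is given explicitly in~\cite{FFS05} as an integral over a simplex. Each coefficient of $\hbar$ involves only finitely many derivatives, so the theorem applies to formal series as well as to polynomials.

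We will use the cocycle identity in its usual form, compare~\cite[Section 4]{FFS05}. Suppose $\mathsf A$ is a one-form on some manifold with values in $\hbar^{-1}W$, and $d\mathsf A+\frac12[\mathsf A,\mathsf A]$ is scalar. Suppose $\hat a$ is a $W$-valued function with $d\hat a+[\mathsf A,\hat a]=0$. Then the $2n$-form
\begin{align}\label{eq:form}
\Xi(\hat a,\mathsf A)=\Theta(\hat a;\hbar\mathsf A,\dots,\hbar\mathsf A)
\end{align}
is closed. Adding a scalar one-form to $\mathsf A$ does not change it.

\smallskip
\emph{One chart.} Fix an admissible chart of $Y$, and write $(x,p)$ for the induced coordinates on $T^*Y$, so that $p_n=\tau$. To a Weyl symbol $a$ associate its Taylor series $\hat a_0(x,p)=a(x+y,p+z)\in W$. Then
\begin{align*}
d\hat a_0+[\mathsf A_0,\hat a_0]=0,\qquad\text{where}\quad \hbar\mathsf A_0=i\,(y\cdot dp-z\cdot dx),
\end{align*}
and the curvature of $\mathsf A_0$ is scalar. Since $\mathsf A_0$ is linear in $(y,z)$, only the constant term of $\mathcal S$ contributes to~\eqref{eq:form}. Hence
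\begin{align}\label{eq:flat}
\Xi(\hat a_0,\mathsf A_0)=C_n\,a\,dx\,dp
\end{align}
for a constant $C_n\neq0$.

\smallskip
\emph{Changes of chart.} Write $y=(y',y_n)$. Let $\mathcal G$ be the group of formal operators
\begin{align*}
u(y)\longmapsto e^{i\phi(y')/\hbar}\,u\big(g(y'),\,y_n+c(y')\big).
\end{align*}
Here $g$ is a formal diffeomorphism fixing $0$, and $c,\phi$ are real formal series with $c(0)=0$ and $\phi=O(|y'|^2)$. This group acts on $W$ by conjugation. It contains $O(d)$, which acts by linear symplectic maps, and each of its elements can be joined to $O(d)$ by a smooth path.

\begin{lemma}\label{lem:change}
The Taylor series at a point of $T^*Y$ of the Weyl symbols of an operator in two admissible charts are related by conjugation by an element of $\mathcal G$. This element does not depend on the operator, and it depends smoothly on the point and on the charts.
\end{lemma}

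\begin{proof}
At each order in $\hbar$, a change of chart acts on symbols by a differential operator. So it suffices to consider symbols which are polynomial in $p$, that is, differential operators $P$. For these, the Taylor series at $(x,p)$ is the formal operator $e^{-ip\cdot y/\hbar}Pe^{ip\cdot y/\hbar}$, with $y$ centered at $x$.

Centered coordinates in two admissible charts are related by $\tilde y=(g(y'),y_n+c(y'))$. So the two formal operators are conjugate by the above substitution with $\phi=\tilde p\cdot\tilde y-p\cdot y$. This phase vanishes to second order, because $p$ and $\tilde p$ represent the same covector. It does not involve $y_n$, because $\tilde p_n=p_n$.
\end{proof}

Let $\mathcal L\subset W$ be the space of elements of the form
\begin{align*}
\phi_0(y')+\hbar\,\phi_1(y')+\sum_{j=1}^nv_j(y')\,z_j .
\end{align*}
These are $\hbar$ times the first order operators with coefficients independent of $y_n$, together with the functions of $y'$. Conjugation by $\mathcal G$ preserves $\mathcal L$ and sends $y_n$ into $y_n+\mathcal L$. For a smooth map $\mathsf g$ into $\mathcal G$, the form $\hbar\,d\mathsf g\,\mathsf g^{-1}$ takes values in $\mathcal L$. Since $\hbar\mathsf A_0-iy_n\,d\tau$ also takes values in $\mathcal L$, the connection
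\begin{align}\label{eq:gauge}
\mathsf A=\Ad(\mathsf g)\mathsf A_0-d\mathsf g\,\mathsf g^{-1}
\end{align}
satisfies
\begin{align}\label{eq:shape}
\hbar\mathsf A=iy_n\,d\tau+(\text{a one-form with values in }\mathcal L).
\end{align}

\smallskip
\emph{A global connection.} Let $(x,\xi,\lambda)\in T^*X\setminus0$, and let $e$ be an orthonormal frame of $\Phi_x(\xi)^\perp$. These data determine an admissible chart near $(\xi,b_\xi(x))$ as follows. Identify $S$ with $S_xX$ by $\Phi_x$, use the normal coordinates on this sphere given by $e$, and take $(\xi',t')\mapsto t'-b_{\xi'}(x)$ as the last coordinate. By~\eqref{eq:cocycle} this family of charts is $\Gamma$-invariant. Changing $e$ changes the chart by an element of $O(d)$.

Let $\widehat N\to N$ be the $O(d)$-bundle of these frames. Given a pseudodifferential operator $P$ on $M$, lift it locally to $X$ and form $P'$. Then take the Taylor series at $\kappa(x,\xi,\lambda)$ of the symbol of $P'$ in the chart just defined. This gives an equivariant function $\widehat P:\widehat N\to W$.

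By Lemma~\ref{lem:change}, locally $\widehat P=\Ad(\mathsf g)\hat a_0$, where $a$ is the symbol of $P'$ in one fixed chart. So $d\widehat P+[\mathsf A,\widehat P]=0$, with $\mathsf A$ as in~\eqref{eq:gauge}. The values of the functions $\widehat P$ at a point fill out $W$, so this equation determines $\mathsf A$ up to a scalar form. Hence $\mathsf A$ is globally defined on $\widehat N$ modulo scalars, and it is equivariant. On vertical vectors $\hbar \mathsf A$ takes values in the quadratic polynomials which generate rotations. By parts (2) and (3) of Theorem~\ref{thm:ffs}, $\Xi(\widehat P,\mathsf A)$ descends to a $2n$-form on $N$.

\begin{lemma}\label{lem:trace}
If $P$ has compact microsupport in $N$, then as formal series in $\hbar$
\begin{align*}
\int_N\Xi(\widehat P,\mathsf A)=C_n(2\pi\hbar)^n\Tr P .
\end{align*}
\end{lemma}

\begin{proof}
Both sides are linear in $P$. So we may assume that $P$ is microsupported in a small ball $\Omega\subset N$ which $\kappa$ embeds in one admissible chart. Choose a section of $\widehat N$ over $\Omega$. Then $\widehat P=\Ad(\mathsf g)\hat a_0$ for a smooth map $\mathsf g:\Omega\to\mathcal G$.

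Choose a smooth homotopy from $\mathsf g$ to a constant map with value in $O(d)$. Use it to define $\Ad(\mathsf g)\hat a_0$ and the connection~\eqref{eq:gauge} on $\Omega\times[0,1]$. The resulting form~\eqref{eq:form} is closed and has compact support. By Stokes' theorem its integrals over the two ends agree. At the constant end the integral is $C_n\int a$, by~\eqref{eq:flat} and Theorem~\ref{thm:ffs}(2). Now use~\eqref{eq:localtrace}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
By Lemma~\ref{lem:trace}, it is enough to show that $\Xi(\widehat F,\mathsf A)$ is a polynomial in $\hbar$ of degree at most $n-1$. We have $\widehat F=f(\tau+z_n)$.

The operator $\pi$ applies $\partial/\partial y_n$ to one of the factors $1,\dots,2n$. By~\eqref{eq:shape}, the only term of $\hbar\mathsf A$ which survives this is $iy_n\,d\tau$, and it becomes $i\,d\tau$. Since $d\tau\wedge d\tau=0$, the other $2n-1$ factors come from the $\mathcal L$-valued part of $\hbar\mathsf A$. So after applying $\pi$, no factor depends on $y_n$. The factor $\widehat F$ depends only on $z_n$, so every $\Pi_{0k}$ acts by zero. Thus $\widehat F$ contributes just $f(\tau)$.

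Give $\hbar$ and each $z_j$ weight $1$, and each $y_j$ weight $0$. Every monomial in $\mathcal L$ has weight at most $1$, so before differentiation the factors $1,\dots,2n$ have total weight at most $2n-1$. The operator $\pi$ lowers the weight by $n$, and each $\hbar\Pi_{jk}$ preserves it. After setting $y=z=0$ we are left with powers of $\hbar$ of weight at most $n-1$.
\end{proof}

\subsection{The wave trace:}\label{sub:wave}
Let $E(t,x,y)$ be the kernel of $\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ on $X$, and let $T$ be the Fourier transform of $\nu$. Then $T$ is an even distribution, and
\begin{align}\label{eq:T}
\Tr F=\frac1{2\pi\hbar}\big\langle T,\ \chi(s)\hat f(s/\hbar)\big\rangle .
\end{align}

\begin{lemma}\label{lem:T}
For $t\neq0$ we have $T(t)=\int_{\mathcal F}\partial_tE(t,x,x)\,dx$, and this function is real analytic.
\end{lemma}

\begin{proof}
It suffices to show that $E$ is analytic near $(t,x,x)$ when $t\neq0$. The kernel $E$ is annihilated by both $\partial_t^2-\Delta_x$ and $\partial_t^2-\Delta_y$, and these operators have analytic coefficients by Lemma~\ref{lem:analytic}. So the analytic wave front set of $E$ lies in both characteristic sets. In particular the covariable dual to $t$ does not vanish on it. By the propagation of analytic singularities~\cite{H71}, it is then invariant under the bicharacteristic flow of $\partial_t^2-\Delta_x$.

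Suppose it contained a point over $(t,x,x)$. Flowing to time $0$, we would get a point over $(0,x',x)$, where $x'$ is the endpoint of a geodesic of length $|t|$ from $x$. Since $X$ has no geodesic loops, $x'\neq x$. But $E$ vanishes near $(0,x',x)$ by finite propagation speed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We use Hadamard's description of $E$ inside the light cone~\cite{H23,F75}. Since the metric is analytic and $n$ is odd, there is $\epsilon>0$ such that
\begin{align*}
E(t,x,y)=\sum_{k\geq0}U_k(x,y)\big(t^2-d(x,y)^2\big)^k\qquad\text{for } d(x,y)<t<\epsilon .
\end{align*}
The series converges locally uniformly, and $\epsilon$ can be chosen uniformly because $M$ is compact. The important point is that the right hand side is even in $t$. By Lemma~\ref{lem:T}, on $(-\epsilon,\epsilon)$ we obtain
\begin{align*}
T=T_0+\sum_{j\geq1}t_j\,|t|^{2j-1},
\end{align*}
where the series converges and $T_0$ is a distribution supported at $0$.

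Insert this in~\eqref{eq:T}. The term $T_0$ contributes only negative powers of $\hbar$. Away from $0$, the Fourier transform of $|t|^{2j-1}$ is $2(-1)^j(2j-1)!\,\lambda^{-2j}$. So the coefficient of $\hbar^{2j-1}$ in the asymptotic expansion of $\Tr F$ is
\begin{align*}
\frac{(-1)^j(2j-1)!}{\pi}\;t_j\int f(\lambda)\lambda^{-2j}\,d\lambda .
\end{align*}
Take $f\geq0$ and not identically zero. Then Proposition~\ref{prop:trace} shows that every $t_j$ vanishes. Hence $T=0$ on $(0,\epsilon)$, and by Lemma~\ref{lem:T} on all of $\RR\setminus\{0\}$. A distribution supported at $0$ is the Fourier transform of a polynomial.
\end{proof}

\section{Closed geodesics}

In this section $n$ is arbitrary and we prove Theorem~\ref{thm:main}(2). Let $\mathcal V(r)$ be the volume of the ball of radius $r$ about $o$. As recalled in the introduction, $h=0$ implies $\log\mathcal V(r)=o(r)$. We will show that $\mathcal V$ in fact grows polynomially.

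In local coordinates $\xi_1,\dots,\xi_d$ on $S$ put
\begin{align*}
q_i=\frac{\partial b_\xi}{\partial\xi_i},\qquad w_{ij}=\frac{\partial^2b_\xi}{\partial\xi_i\partial\xi_j},\qquad G_{ij}=\ip{\nabla q_i,\nabla q_j}.
\end{align*}
The matrix $G(x)$ represents the pullback of the round metric by $\Phi_x$, so it is positive definite. Differentiating $|\nabla b_\xi|^2=1$ twice in $\xi$ gives
\begin{align}\label{eq:qw}
\ip{\nabla q_i,\nabla b_\xi}=0,\qquad\ip{\nabla w_{ij},\nabla b_\xi}=-G_{ij}.
\end{align}

\subsection{The visual measure:}

\begin{proposition}\label{prop:measure}
Each $\Phi_x:S\to S_xX$ preserves the round measure.
\end{proposition}

The proof follows the pattern of Hurder's vanishing theorem for Godbillon--Vey classes of foliations of subexponential growth~\cite{Hu86}.

\begin{proof}
Let $J(x,\xi)>0$ be the Jacobian of $\Phi_x$, so that $J(o,\cdot)=1$. Identify $SX$ with $X\times S$. Then the Liouville measure is $J\,dx\,d\xi$, the contact form is $\alpha=-d_xb_\xi$, and the geodesic vector field is $\mathsf X=(-\nabla b_\xi,0)$. The geodesic flow preserves both the Liouville measure and $dx\,d\xi$. So $\mathsf XJ=0$.

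The one-form $\theta=d_x\log J$ is $\Gamma$-invariant, because $J(\gamma x,\gamma\xi)/J(x,\xi)$ depends only on $\gamma$ and $\xi$. Define a vector field $Z$ on $SM$ by
\begin{align*}
\iota_Z\big(\alpha\wedge(d\alpha)^{n-1}\big)=d\theta\wedge(d\alpha)^{n-2}.
\end{align*}
The right hand side is closed, so $Z$ preserves the Liouville measure. It has degree $n-1$ in the $S$ directions, so $Z$ is tangent to the leaves $X\times\{\xi\}$.

We compute $\theta(Z)$ at a point where the coordinates on $S$ are chosen so that $G=I$. Since $\theta(\mathsf X)=0$ we can write $\theta=\sum\theta_i\,d_xq_i$. Also $d\alpha=\sum d_xq_i\wedge d\xi_i$. Differentiating $\ip{\nabla b_\xi,\nabla\log J}=0$ in $\xi_i$ gives $\mathsf X(\partial_{\xi_i}\log J)=\theta_i$. Hence $\iota_{\mathsf X}d\theta=-\sum\theta_i\,d\xi_i$, and
\begin{align*}
\theta(Z)\,(d\alpha)^{n-1}&=\iota_{\mathsf X}\big(\theta\wedge d\theta\wedge(d\alpha)^{n-2}\big)\\
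&=\sum_{i,j}\theta_i\theta_j\,d_xq_i\wedge d\xi_j\wedge(d\alpha)^{n-2}=\frac{|\theta|^2}{n-1}\,(d\alpha)^{n-1}.
\end{align*}
So $Z\log J=|\theta|^2/(n-1)$.

On the other hand, $\int_SJ(x,\xi)\,d\xi$ is independent of $x$ and $\mathcal V$ is subexponential. So for every $\epsilon>0$ and almost every $\xi$,
\begin{align*}
\sum_{r=1}^\infty e^{-\epsilon r}\int_{d(o,x)\leq r+1}J(x,\xi)\,dx<\infty .
\end{align*}
Since $\log J$ is uniformly Lipschitz in $x$, it follows that $\sup_{d(o,x)\leq r}\log J(x,\xi)=o(r)$ for almost every $\xi$. The flow of $Z$ moves $x$ at bounded speed and fixes $\xi$. So the Birkhoff averages of $|\theta|^2$ along $Z$ vanish almost everywhere. Thus $\theta=0$ and $J\equiv1$.
\end{proof}

\subsection{Coordinates adapted to a closed geodesic:}
Lift the closed geodesic in condition (2) to a geodesic $c$ in $X$, and let $\gamma\in\Gamma$ satisfy $\gamma c(t)=c(t+\ell)$ with $\ell>0$. Take $o=c(0)$ and $\xi_0=c'(0)$. From now on $b$, $q$, $w$ and $G$ are evaluated at $\xi_0$, so they are functions on $X$. Let $\phi_t$ be the flow of $-\nabla b$.

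We have $\gamma\xi_0=\xi_0$ and $b\circ\gamma=b-\ell$, so $\gamma$ commutes with $\phi_t$. By~\eqref{eq:qw}, $q$ is constant along the flow, so it vanishes on $c$, and
\begin{align}\label{eq:wdot}
\frac d{dt}\,w(\phi_tx)=G(\phi_tx).
\end{align}
The map $\Psi=(b,q):X\to\RR^n$ is a local diffeomorphism. Its Jacobian is $\sqrt{\det G}$, which is constant by Proposition~\ref{prop:measure}.

By~\eqref{eq:cocycle}, $b_\xi(\gamma x)=b_{\gamma^{-1}\xi}(x)+b_\xi(\gamma o)$. Differentiating this twice at $\xi_0$ gives
\begin{align}\label{eq:equiv}
q(\gamma x)=Aq(x),\qquad w(\gamma x)=Aw(x)A^{\top}+L(q(x)),
\end{align}
where $A$ is an invertible matrix and $L$ is an affine map.

The Jacobi fields in condition (2) are the fields $t\mapsto D\phi_t(u)$ with $u\perp\xi_0$. On $\xi_0^\perp$, the derivative of $\gamma^{-1}\phi_\ell$ at $o$ is conjugate to $A^{-1}$, and it preserves volume. So $|\det A|=1$ and the powers $A^{-m}$, $m\geq 0$, are bounded. After a linear change of the coordinates on $S$ we may assume that $A$ is orthogonal.

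Let $D_r$ be the open ball of radius $r$ about $0$ in $\RR^d$. Call $r$ \emph{good} if there is a smooth map $\sigma:D_r\to\{b=0\}$ with $q\circ\sigma=\mathrm{id}$ and $\sigma(0)=o$. Such a map is unique, and all small $r$ are good. For good $r$ put $\Sigma(t,y)=\phi_t\sigma(y)$. Then $\Psi\Sigma(t,y)=(-t,y)$.

\begin{lemma}\label{lem:average}
There is a constant $C$, independent of $r$, such that if $r$ is good then
\begin{align*}
\limsup_{m\to\infty}\frac1{m\ell}\int_0^{m\ell}\tr G(\Sigma(t,y))\,dt\leq C(1+|y|),
\end{align*}
uniformly for $y$ in compact subsets of $D_r$.
\end{lemma}

\begin{proof}
By the uniqueness of $\sigma$ we have $\gamma\Sigma(t,y)=\Sigma(t+\ell,Ay)$. So $\Sigma(m\ell,y)=\gamma^m\sigma(A^{-m}y)$. By~\eqref{eq:wdot} and~\eqref{eq:equiv},
\begin{align*}
\int_0^{m\ell}\tr G(\Sigma(t,y))\,dt=\tr w(\sigma(A^{-m}y))-\tr w(\sigma(y))+\sum_{j=1}^m\tr L(A^{-j}y).
\end{align*}
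Since $A$ is orthogonal, the first two terms are bounded in $m$, and each term of the sum is $O(1+|y|)$.
\end{proof}

\begin{lemma}\label{lem:good}
Every $r>0$ is good.
\end{lemma}

\begin{proof}
Let $r$ be good and $y\in D_r$. By Lemma~\ref{lem:average} there is a point $x=\Sigma(t,y)$ with $\tr G(x)\leq2C(1+r)$. Since $\det G$ is constant, this also bounds $G(x)^{-1}$. By~\eqref{eq:harnack}, $\|D\Psi^{-1}\|\leq K$ on the unit ball about $x$, where $K$ depends only on an upper bound for $r$.

Lifting radial segments, we see that $\Psi$ has a local inverse through $x$ on the ball of radius $1/K$ about $\Psi(x)$. Composing with $\phi_{-t}$ gives a local inverse of $q|_{\{b=0\}}$ on the ball of radius $1/K$ about $y$, and it sends $y$ to $\sigma(y)$.

Each of these local inverses agrees with $\sigma$ on the intersection of its domain with $D_r$, since that set is convex. If two of the domains meet, then their intersection is convex and contains the midpoint of their centers, which lies in $D_r$. So the local inverses agree on overlaps, and $r+1/K$ is good. Finally, an increasing limit of good radii is good by uniqueness.
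\end{proof}

\subsection{Polynomial growth:}
We use the isoperimetric inequality of Coulhon and Saloff-Coste~\cite{CS93} for covers of compact manifolds. Combined with Cheeger's inequality, it gives a constant $C_1$ such that for all $u\in C_c^\infty(X)$ and $s\geq1$,
\begin{align}\label{eq:cs}
\mathcal V(s)\geq C_1\vol(\supp u)\quad\Longrightarrow\quad\|u\|_2\leq C_1s\,\|\nabla u\|_2 .
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $r\geq1$. Below, $C$ and $c$ denote positive constants independent of $r$. By Lemmas~\ref{lem:average} and~\ref{lem:good}, there is $t_0$ such that
\begin{align*}
\int_{t_0}^{t_0+r}\int_{D_r}\tr G(\Sigma(t,y))\,dy\,dt\leq Cr^{n+1}.
\end{align*}
The map $\Sigma$ is an embedding of $\RR\times\RR^d$ onto an open subset of $X$, and it has constant Jacobian. Fix a nonzero $\psi\in C_c^\infty((0,1)\times D_1)$. Define $u\in C_c^\infty(X)$ by
\begin{align*}
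u(\Sigma(t,y))=\psi\big((t-t_0)/r,\ y/r\big),
\end{align*}
and $u=0$ elsewhere. Since $|\nabla u|^2\leq Cr^{-2}(1+\tr G)$, we have
\begin{align*}
\vol(\supp u)\leq Cr^n,\qquad\|u\|_2^2\geq cr^n,\qquad\|\nabla u\|_2^2\leq Cr^{n-1}.
\end{align*}
For small fixed $\delta>0$ and large $r$, the conclusion of~\eqref{eq:cs} therefore fails with $s=\delta\sqrt r$. So $\mathcal V(\delta\sqrt r)\leq Cr^n$, and $\Gamma$ has polynomial growth. A compact manifold without conjugate points whose fundamental group has polynomial growth is flat, by the theorem of Lebedeva~\cite{L05}, which builds on that of Burago and Ivanov~\cite{BI94}.
\end{proof}

\end{document}
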